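\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\e}{\varepsilon}
\newcommand{\vecb}{\vec{b}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\Hd}{\mathcal{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\divo}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\halflimsup}{\operatorname*{limsup^*}}
\newcommand{\halfliminf}{\operatorname*{liminf_*}}

\title[Uniform convergence of the pressure]{Uniform convergence of the pressure in the singular limit of the porous medium equation with a drift}
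\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine where the pressure converges uniformly in the stiff limit of the porous medium equation with a drift and a source. The initial data are only required to converge in $L^1$, and nothing is assumed about the sign of the compression rate or about the free boundary. The pressure converges uniformly in space at almost every time in dimensions $n\leq4$, while for $n\geq5$ this can fail on a whole interval of times. In all dimensions we obtain the optimal bounds on the Hausdorff dimension of the exceptional set.
\end{abstract}

\maketitle

\section{Introduction}

We consider nonnegative solutions $\rho_m$ of
\begin{equation}\label{pme}
\rho_t-\Delta(\rho^m)+\divo(\rho\vecb)=f\rho\quad\hbox{ in }Q:=\Rn\times(0,\infty),
\end{equation}
where $m\geq2$ and $\rho_m(\cdot,0)=\rho_m^0$. The pressure $p_m:=\frac m{m-1}\rho_m^{m-1}$ solves
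\begin{equation}\label{pressure}
p_t=(m-1)p(\Delta p+F)+|\nabla p|^2-\vecb\cdot\nabla p,\qquad F:=f-\divo\vecb.
\end{equation}
As $m\to\infty$ the density is forced below one, and formally the pressure solves the Hele-Shaw problem
\begin{equation}\label{hs}
-\Delta p=F\ \hbox{ in }\{p>0\},\qquad V=\Big(-\frac{\nabla p}{(1-\rho^E)_+}+\vecb\Big)\cdot\nu\ \hbox{ on }\partial\{p>0\}.
\end{equation}
Here $V$ is the velocity in the direction of the outer normal $\nu$, and $\rho^E$ is the density outside of $\{p>0\}$.

\medskip

Kim, Po\v{z}\'ar and Woodhouse \cite[Theorem~1.1]{KPW} justified this limit for $F>0$ and for \emph{regular} initial data, that is, $\rho^0=\max(\chi_{\Omega^0},\rho^{E,0})$ with $\Omega^0$ the closure of a bounded open set and $\rho^{E,0}\in C_c(\Rn)$, $0\leq\rho^{E,0}<1$. Their theorem leaves two questions about the pressure. Its part (c) gives the uniform convergence of $p_m$ only where the free boundary is known to be sufficiently regular, and does not say how often this happens. Its part (a) gives the uniqueness of the congested zone, but not of the viscosity solution of \eqref{hs}. In this paper we answer both questions.

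\medskip

Our assumptions are
\begin{equation}\label{coeff}
\vecb,\ D_x\vecb,\ f\ \hbox{ are continuous on }\cl Q,\qquad D_x\vecb,\ f\ \hbox{ are bounded on }\Rn\times[0,T]\hbox{ for all }T,
\end{equation}
and
\begin{equation}\label{initial}
\rho^0_m\geq0,\qquad\rho_m^0\to\rho^0\ \hbox{ in }L^1(\Rn).
\end{equation}
Thus $F$ may change sign, and $\rho^0$ may be unbounded and have unbounded support. We denote the half-relaxed limits of the pressure by
\[
p:=\halfliminf_{m\to\infty}p_m,\qquad\bar p:=\halflimsup_{m\to\infty}p_m.
\]
Let $Z\subset Q$ be the set of discontinuity points of $p$, and $Z_t:=\{x:(x,t)\in Z\}$. We write $\Hd^d$ for the Hausdorff measure, so that $\Hd^0(Z_t)=0$ means $Z_t=\emptyset$. The main result is the following.

\begin{theorem}\label{main}
Assume \eqref{coeff} and \eqref{initial}.
\begin{itemize}
\item[(a)] (Proposition~\ref{pr:limit}) The functions $p$ and $\bar p$ depend only on $\rho^0$, $\vecb$ and $f$, and at every point of $Q$
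\[
p(x,t)=\lim_{s\uparrow t}p(x,s),\qquad\bar p(x,t)=\lim_{s\downarrow t}p(x,s).
\]
The pressure $p_m$ converges to $p$ uniformly on compact subsets of $Q\setminus Z$, and no subsequence converges uniformly in a neighborhood of a point of $Z$. If $Z_t=\emptyset$, then $p_m(\cdot,t)\to p(\cdot,t)$ uniformly on $\Rn$.\\

\item[(b)] (Theorem~\ref{th:size}) The set $\{t:Z_t\neq\emptyset\}$ is countable if $n=1$, and has Hausdorff dimension zero if $n=2$. If $n\geq3$ and
\begin{equation}\label{exponents}
0<\alpha\leq1,\qquad d:=n-2-2\alpha\geq0,
\end{equation}
then $\Hd^d(Z_t)=0$ for $\Hd^\alpha$-almost every $t$. In particular,
\begin{equation}\label{uniform}
\hbox{if }n\leq4,\hbox{ then }\ \|p_m(\cdot,t)-p(\cdot,t)\|_{L^\infty(\Rn)}\to0\ \hbox{ for almost every }t>0.
\end{equation}

\item[(c)] (Theorem~\ref{th:example}) The exponents in (b) are optimal. Given \eqref{exponents}, let $\vecb=0$ and $f=1$. There are $\rho^0\in C_c(\Rn)$ with $0\leq\rho^0<1$ and a set of times $E$ of Hausdorff dimension at least $\alpha$ such that, for every $t\in E$, the set $Z_t$ is nonempty and of dimension at least $d$, and no subsequence of $p_m(\cdot,t)$ converges uniformly. If $n\geq5$ and $\alpha=1$, then $E$ is an interval. Hence the conclusion of \eqref{uniform} is false for every $n\geq5$.\\

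\item[(d)] (Corollary~\ref{cor:unique}) Under the hypotheses of \cite[Theorem~1.1]{KPW}, every viscosity solution $u$ of \eqref{hs} with initial density $\rho^0$ has the semi-continuous envelopes $u_*=p$ and $u^*=\bar p$.
\end{itemize}
\end{theorem}

For $n=3$ the exceptional times in \eqref{uniform} form an $\Hd^{1/2}$-null set, and for $n\geq5$ we have $\Hd^{n-4}(Z_t)=0$ at almost every time. The examples in (c) satisfy all the hypotheses of \cite{KPW}.

\subsection*{Literature}
Locally uniform convergence of the pressure was studied by viscosity methods in \cite{KP} without a drift and in \cite{KPW} with a drift, in both cases with a positive compression rate. Under a similar sign condition, Tong and Zhang \cite{TZ} proved the convergence of the free boundaries. Convergence in integral norms is known in much greater generality: see \cite{PQV} for tumor growth and \cite{GKM,DS,Chu,Ig} for problems without monotonicity. With more regular coefficients and data one also has a bound on $\nabla p_m$ in $L^4_{x,t}$ (\cite{MPQ,DP,DS,DSS}). For $n\leq3$, this bound and Morrey's inequality upgrade $L^1_{x,t}$ convergence to $L^1_tL^\infty_x$ convergence. That argument does not reach $n=4$, and it does not give the convergence of the whole family at individual times.

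\medskip

Hopf--Lax inequalities for the Hele-Shaw pressure were discovered by Collins, Jacobs and Kim \cite{CJK}, and were sharpened by Collins, Kim and Munoz \cite{CKM}. These concern patch solutions of the limit problem, with no drift and with a positive source whose derivatives are controlled. Our Theorem~\ref{th:harnack} is an inequality of the same type for $p_m$ itself. It is proved by doubling both the space and the time variable, a method used for sharp Harnack inequalities by Andrews, Hauer and Slegers \cite{AHS1,AHS2}; see also \cite{JL}.

\medskip

The exponent $n-4$ also appears in the generic regularity theorem of Figalli, Ros-Oton and Serra \cite{FRS} for the obstacle problem with constant right-hand side, and Lemma~\ref{le:flat} below plays the role of their cleaning lemmas. For that problem generic regularity persists in dimension five \cite{SK}. In our setting the right-hand side would be $1-\rho^E$, which can be rough and can vanish, and we use no regularity theory for free boundaries.

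\subsection*{Main challenges and ingredients of the proof}
Since $F$ is only continuous, we cannot differentiate \eqref{pressure} to obtain an Aronson--B\'enilan estimate or the $L^4$ bound. We show instead that the upper limit $\bar p$ is controlled by the lower limit $p$ at any later time. As a consequence, a jump of $p$ at a single point forces $p$ to increase by a fixed amount on a ball of radius $r$ within a time of order $r^2$.

\medskip

To count such events we approximate $p$ uniformly by the solutions of obstacle problems on an increasing family of sets. Their energy is monotone in time, and for $n\geq3$ each event costs a multiple of $r^{n-2}$. This count is critical when $n=4$. We gain the missing factor by showing that jumps at nearby times lie far apart in the parabolic scale, so that their costs add up.

\medskip

For the examples we reverse the problem: we prescribe the time at which each point becomes congested, and then solve for the initial density. The holes of the congested zone are made to split repeatedly into many holes of small total capacity.

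\subsection*{Open questions}
\mbox{}

$\circ$ {\it Smooth data:} In (c) the coefficients are constant, but $\rho^0$ is only continuous. We do not address whether uniform convergence at almost every time can fail for smooth $\rho^0$, $\vecb$ and $f$.

\medskip

$\circ$ {\it The plane:} For $n=2$ we determine the dimension of the set of exceptional times, but not its exact Hausdorff gauge.

\subsection*{Outline}
Section~\ref{sec:prelim} collects uniform bounds and the weak convergence of $p_m$. In Section~\ref{sec:harnack} we prove the Hopf--Lax inequality and parts (a) and (d). Part (b) is proved in Section~\ref{sec:size}, and part (c) in Section~\ref{sec:example}. The appendix contains the proof of the uniform bounds.

\section{Preliminaries}\label{sec:prelim}

Recall that $\halflimsup u_m(z)$ is the upper limit of $u_m(z')$ as $m\to\infty$ and $z'\to z$, and that $\halfliminf u_m(z)$ is the corresponding lower limit. The first is upper semi-continuous (USC) and the second is lower semi-continuous (LSC). Given $T>0$, we fix $L\geq1$ such that
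\[
|D_x\vecb|,\ |f|,\ |F|\leq L,\qquad|\vecb|\leq L(1+|x|)\qquad\hbox{on }\Rn\times[0,T].
\]
Discarding small $m$, we assume that $\sup_m\|\rho^0_m\|_{L^1}<\infty$.

\subsection{Notion of solutions}
For fixed $m$ and bounded, compactly supported initial data, \eqref{pme} has a unique weak solution that is bounded and compactly supported on bounded time intervals. We use the following standard facts; see \cite[Section~2.2 and Appendix~A]{KPW}, \cite[Section~2.3]{TZ} and \cite{V}, and \cite{DiB} for (P2).
\begin{itemize}
\item[(P1)] The comparison principle holds. If $\rho$, $\tilde\rho$ are solutions with sources $f$, $\tilde f$, then for $t\leq T$
\[
\|(\rho-\tilde\rho)(\cdot,t)\|_{L^1}\leq C\big(\|(\rho-\tilde\rho)(\cdot,0)\|_{L^1}+\|f-\tilde f\|_\infty\|\rho(\cdot,0)\|_{L^1}\big),
\]
where $C$ depends only on $T$, $\|f\|_\infty$ and $\|\tilde f\|_\infty$.
\item[(P2)] For fixed $m$, a locally bounded family of solutions is locally equicontinuous in $Q$.
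\item[(P3)] On a compact subset of $Q$, a solution is a uniform limit of smooth positive solutions of \eqref{pme} with smooth coefficients $\tilde b$, $\tilde f$ such that $(\tilde b,D_x\tilde b,\tilde f)\to(\vecb,D_x\vecb,f)$ uniformly on that set.
\end{itemize}
Property (P3) reflects the usual construction, in which one solves on a large ball with mollified coefficients and positive data. For general data in $L^1$, $\rho_m$ is the increasing limit as $j\to\infty$ of the solutions with data $\min(\rho^0_m,j)\chi_{B_j}$. By (P2) and part (ii) of the next lemma, which is first proved for these truncated data, the limit is locally uniform in $Q$. Hence $\rho_m$ is continuous in $Q$ and satisfies (P1) and (P3).

\begin{lemma}[Uniform bounds]\label{le:bounds}
Let $0<\tau<T$.
\begin{itemize}
\item[(i)] If $\rho_m^0\leq A\chi_{B_{R_0}}$, then for $t\leq T$ we have $\rho_m\leq Ae^{Lt}\chi_{B_{R_1}}$, where $R_1$ depends only on $A$, $R_0$, $L$, $T$.
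\item[(ii)] On $\Rn\times[\tau,T]$, $\rho_m^m$ and $p_m$ are bounded in terms of $n$, $L$, $\tau$, $T$ and $\sup_m\|\rho^0_m\|_{L^1}$.
\item[(iii)] For every $\eta>0$ there are $R$ and $m_0$ such that $p_m(x,t)\leq\eta$ for $|x|\geq R$, $\tau\leq t\leq T$ and $m\geq m_0$.
\end{itemize}
\end{lemma}

The proof is given in the appendix.

\subsection{The weak limit}
The next lemma is of a known type, and we include a proof that covers our assumptions. It combines the $H^{-1}$ method of \cite{DDP} with the following theorem of B\'enilan, Boccardo and Herrero \cite{BBH}: if $\sigma_m$ solves $\sigma_t=\Delta(\sigma^m)$ with fixed initial data $0\leq\rho^0\in L^1(\Rn)$, then $\sigma_m(\cdot,t)$ converges in $L^1(\Rn)$ for each $t>0$, and the limit is $\rho^0$ if $\rho^0\leq1$.

\begin{lemma}\label{le:weak}
The pair $(\rho_m,p_m)$ converges weakly-$*$ in $L^\infty_{loc}(Q)$ to a distributional solution $(\rho_\infty,p_\infty)$ of
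\begin{equation}\label{limit-eq}
\rho_t-\Delta v+\divo(\rho\vecb)=f\rho,
\end{equation}
with $v=p_\infty$. The limit depends only on $\rho^0$, $\vecb$ and $f$.

Suppose that $f$ is smooth, and that $(\tilde\rho,\tilde p)$ is a bounded, compactly supported solution of \eqref{limit-eq} in $\Rn\times[0,T]$ with initial data $\rho^0$, such that $0\leq\tilde\rho\leq1$, $\tilde p\geq0$ and $\tilde p(1-\tilde\rho)=0$. Then $p_\infty=\tilde p$ a.e.\ for $t<T$.
\end{lemma}

\begin{proof}
We first show that $\rho_m(\cdot,t)$ converges in distributions for $0<t\leq T$. By (P1) we may assume that $f$ is smooth and that $\rho^0_m=\rho^0$ is bounded and compactly supported. By Lemma~\ref{le:bounds}(i) the supports then stay in a compact subset of a ball $D$, and we may cut off $\vecb$ and $f$ so that they vanish near $\partial D$.

Let $(\rho_1,v_1)$, $(\rho_2,v_2)$ be bounded solutions of \eqref{limit-eq} with such supports, and let $\phi(\cdot,t)\in H^1_0(D)$ solve $-\Delta\phi=\rho_1-\rho_2$. Then
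\begin{equation}\label{hminus}
\frac12\frac d{dt}\int|\nabla\phi|^2=-\int(v_1-v_2)(\rho_1-\rho_2)-\int\Delta\phi\,(\vecb\cdot\nabla\phi+f\phi).
\end{equation}
Integration by parts bounds the last term by $C\int|\nabla\phi|^2$. If $0\leq v_i\leq M$, $\rho_i\leq1+\delta$ and $v_i|1-\rho_i|\leq\delta$, then
\[
(v_1-v_2)(\rho_1-\rho_2)=v_1(\rho_1-1)+v_2(\rho_2-1)+v_1(1-\rho_2)+v_2(1-\rho_1)\geq-2(1+M)\delta.
\]
For $t\geq\tau$ the pairs $(\rho_m,\rho_m^m)$ satisfy these conditions with $\delta\to0$, by Lemma~\ref{le:bounds}(ii). Gronwall's inequality gives
\begin{equation}\label{cauchy}
\|(\rho_m-\rho_l)(\cdot,t)\|_{H^{-1}}\leq C\|(\rho_m-\rho_l)(\cdot,\tau)\|_{H^{-1}}+o(1)\quad\hbox{as }m,l\to\infty,
\end{equation}
with $C$ independent of $\tau$. The computation \eqref{hminus} for $\rho_m-\sigma_m$ has a nonpositive first term, and a last term $\int\rho_m(\vecb\cdot\nabla\phi+f\phi)\leq C\|\nabla\phi\|_{L^2}$. Hence $\|(\rho_m-\sigma_m)(\cdot,\tau)\|_{H^{-1}}\leq C\tau$. The bounded functions $\sigma_m(\cdot,\tau)$ converge in $L^1$, so the right-hand side of \eqref{cauchy} is at most $C\tau+o(1)$. Since $\tau$ is arbitrary, $\rho_m(\cdot,t)$ converges.

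We return to general data. By \eqref{pme} and Lemma~\ref{le:bounds}(ii), $\Delta(\rho^m_m)$ converges in distributions. For $\tau\leq t\leq T$, $\rho_m^m\leq C\rho_m$ is bounded in $L^1\cap L^\infty$. The difference of two of its weak limit points is thus integrable and harmonic in $x$, and vanishes. Finally $p_m-\rho_m^m\to0$ uniformly for $\tau\leq t\leq T$.

For the last statement we repeat the proof of \eqref{cauchy} with $(\tilde\rho,\tilde p)$ in place of $(\rho_l,\rho_l^l)$. Now $\sigma_m(\cdot,\tau)\to\rho^0$, and $\tilde\rho(\cdot,\tau)\to\rho^0$ in $H^{-1}$ as $\tau\to0$. Hence $\rho_\infty=\tilde\rho$, and then $p_\infty=\tilde p$.
\end{proof}

\section{A Hopf--Lax inequality and the half-relaxed limits}\label{sec:harnack}

\subsection{The inequality for large \texorpdfstring{$m$}{m}}

\begin{theorem}\label{th:harnack}
For $0<\tau<T$ and $\e\in(0,1)$ there are $K$ and $m_0$ such that
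\begin{equation}\label{harnack}
p_m(y,s)\leq p_m(x,t)+\frac{|x-y|^2}{4(t-s)}+K(t-s)+\e
\end{equation}
for all $m\geq m_0$, $x,y\in\Rn$ and $\tau\leq s<t\leq T$.
\end{theorem}

\begin{proof}
1. Let $\eta=\e/4$. By Lemma~\ref{le:bounds} there are $M,R\geq1$ such that for large $m$ and $\tau/2\leq t\leq T$ we have $p_m\leq M/2$, and $p_m\leq\eta/2$ when $|x|\geq R$. Set $D=B_{2R}$, $\mathcal D=\cl D\times[\tau/2,T]$ and
\[
\phi(y):=\eta\Big(2-\frac{|y|^2}{4R^2}\Big),\qquad\gamma:=-\Delta\phi>0,\qquad h(s):=\frac{8M}{\tau^2}(\tau-s)_+^2 .
\]
Note that $\eta\leq\phi\leq2\eta$ on $\cl D$. Choose $a\in(1,2)$ and $c$ with
\[
(a-1)M\leq\eta,\qquad(a-1)L<\gamma/4,\qquad1/a<c<1.
\]
Let $B=1+\max_{\mathcal D}|\vecb|$. Choose $K>\max\big(32M^2,\frac{B^2}{4(1-c)}\big)$ so large that $|F(y,s)-F(x,t)|<\gamma/4$ for any two points of $\mathcal D$ with
\begin{equation}\label{close}
|t-s|\leq2M/K,\qquad|x-y|^2\leq16M^2/K.
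\end{equation}
Let $u$ be the pressure of a smooth approximation of $\rho_m$ from (P3), and let $\tilde b$, $\tilde F$ be its coefficients. We may assume that on $\mathcal D$ we have $0<u\leq M$, $|\tilde b|\leq B$, $|\tilde F-F|<\gamma/12$, and $u\leq\eta$ for $|x|\geq R$. For $x,y\in\cl D$ and $\tau/2\leq s<t\leq T$ define
\[
\Phi:=au(y,s)-u(x,t)-\frac{|x-y|^2}{4c(t-s)}-K(t-s)-\phi(y)-h(s).
\]
We claim that $\Phi\leq\eta$ if $m$ is large.

\medskip

2. Suppose not. On the set $\{\Phi\geq\eta\}$ we have $u(y,s)>\eta$, so $|y|<R$, and $h(s)<2M$, so $s>\tau/2$. Moreover $K(t-s)\leq2M$ and $|x-y|^2\leq8M(t-s)$. This gives \eqref{close}, and in particular $x\in D$. If $t-s\to0$ along a sequence in this set, then $x-y\to0$, and $\limsup\Phi\leq(a-1)M-\eta\leq0$ by the uniform continuity of $u$. That is impossible. Hence $\Phi$ attains its maximum at a point which is interior, except that possibly $t=T$.

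At this point let $\xi=\frac{y-x}{2c(t-s)}$. The first order conditions are
\begin{align*}
\nabla u(x,t)&=\xi,& u_t(x,t)&\leq c|\xi|^2-K,\\
a\nabla u(y,s)&=\xi+\nabla\phi(y),& au_t(y,s)&=c|\xi|^2-K+h'(s).
\end{align*}
Translating $x$ and $y$ by the same vector, we also get
\begin{equation}\label{second}
a\Delta u(y,s)-\Delta u(x,t)+\gamma\leq0.
\end{equation}
At $(x,t)$, equation \eqref{pressure} and the choice of $K$ give
\[
(m-1)u(\Delta u+\tilde F)\leq-(1-c)|\xi|^2+B|\xi|-K<0.
\]
At $(y,s)$ we obtain
\[
a^2(m-1)u(\Delta u+\tilde F)=a\big(c|\xi|^2-K+h'\big)-|\xi+\nabla\phi|^2+a\tilde b\cdot(\xi+\nabla\phi)\geq-C.
\]
Here $C$ does not depend on $\xi$, $m$ or the approximation, because $ac>1$. Since $u(y,s)>\eta$, \eqref{second} yields
\[
\gamma\leq a\tilde F(y,s)-\tilde F(x,t)+\frac C{(m-1)\eta}\leq\frac{3\gamma}4+\frac C{(m-1)\eta}.
\]
This is false for large $m$, and the claim follows.

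\medskip

3. Letting $u\to p_m$, we find for $x,y\in D$ and $\tau\leq s<t\leq T$
\[
p_m(y,s)\leq p_m(x,t)+c^{-1}W+K(t-s)+3\eta,\qquad W:=\frac{|x-y|^2}{4(t-s)}.
\]
If $W\leq M$, then $(c^{-1}-1)W\leq(a-1)M\leq\eta$ and \eqref{harnack} follows. If $W>M$ or $|y|\geq R$, then \eqref{harnack} is trivial. It is also trivial if $|y|<R$ and $x\notin D$, because then $W+K(t-s)\geq\sqrt K|x-y|\geq M$.
\end{proof}

\begin{corollary}\label{cor:hl}
For $0<\tau<T$ there is a nondecreasing function $\omega$ with $\omega(0+)=0$ such that
\begin{equation}\label{hl}
\bar p(y,s)\leq p(x,t)+\frac{|x-y|^2}{4(t-s)}+\omega(t-s)\qquad\hbox{for }x,y\in\Rn,\ \tau<s<t<T.
\end{equation}
\end{corollary}

\begin{proof}
Let $\mathcal B$ be a small space-time ball around the midpoint of $(y,s)$ and $(x,t)$. Apply \eqref{harnack} to a point near $(y,s)$ and a point of $\mathcal B$, average over $\mathcal B$, and use Lemma~\ref{le:weak}. This gives
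\[
\bar p(y,s)\leq\frac1{|\mathcal B|}\int_{\mathcal B}p_\infty+\frac{|x-y|^2}{8(t-s)}+\frac K2(t-s)+\e+o(1),
\]
where $o(1)\to0$ as $\mathcal B$ shrinks. In the same way, the average of $p_\infty$ is at most $p(x,t)$ plus the same remaining terms. Adding the two inequalities, we get \eqref{hl} with $\omega(h)=\inf_\e(K(\e)h+2\e)$.
\end{proof}

\subsection{Properties of the half-relaxed limits}

\begin{proposition}\label{pr:limit}
Part (a) of Theorem~\ref{main} holds. Moreover $Z=\{p<\bar p\}$, $p=\bar p=p_\infty$ a.e., and $\bar p(x,s)\to p(x,t)$ as $s\uparrow t$.
\end{proposition}

\begin{proof}
By \eqref{hl} with $x=y$ and by semi-continuity,
\begin{align*}
\bar p(x,t)&\leq\liminf_{s\downarrow t}p(x,s)\leq\limsup_{s\downarrow t}\bar p(x,s)\leq\bar p(x,t),\\
p(x,t)&\leq\liminf_{s\uparrow t}p(x,s)\leq\limsup_{s\uparrow t}\bar p(x,s)\leq p(x,t).
\end{align*}
This identifies the one-sided limits. Since $p\leq\bar p$ and $\bar p$ is USC, it follows that $Z=\{p<\bar p\}$. A function of $t$ with one-sided limits has only countably many jumps. Hence $|Z|=0$ by Fubini's theorem, $p_m\to p$ a.e., and $p=p_\infty$ a.e.

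For $z\in Q$ and $\e>0$, the open sets $\{p>\bar p(z)-\e\}$ and $\{\bar p<p(z)+\e\}$ both accumulate at $z$. So $\bar p(z)$ and $p(z)$ are the essential upper and lower limits of $p_\infty$ at $z$. In particular they depend only on $\rho^0$, $\vecb$, $f$. Also $p_\infty$ has no continuous representative near a point of $Z$, so no subsequence of $p_m$ converges uniformly there.

If $m_j\to\infty$ and $z_j\to z\in Q\setminus Z$, then $p_{m_j}(z_j)$ and $p(z_j)$ both tend to $p(z)$. This gives the uniform convergence on compact subsets of $Q\setminus Z$. Lemma~\ref{le:bounds}(iii) extends it to $\Rn\times\{t\}$ when $Z_t=\emptyset$.
\end{proof}

The next lemma is standard, cf.\ \cite[Lemma~3.4]{KPW}.

\begin{lemma}\label{le:elliptic}
For every $t>0$ we have, in the viscosity sense,
\[
-\Delta\bar p(\cdot,t)\leq F(\cdot,t)\ \hbox{ in }\{\bar p(\cdot,t)>0\},\qquad-\Delta p(\cdot,t)\geq F(\cdot,t)\ \hbox{ in }\{p(\cdot,t)>0\}.
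\]
\end{lemma}

\begin{proof}
Let $\Psi(x,t)$ be smooth, and let $\bar p-\Psi$ have a local maximum at $z$ with $\bar p(z)>0$. We may assume that it is strict. By (P3) we may also replace $p_m$ near $z$ by smooth solutions with the same half-relaxed limits. Along a subsequence, $p_m-\Psi$ has local maxima $z_m\to z$ with $p_m(z_m)\to\bar p(z)$. Dividing \eqref{pressure} at $z_m$ by $(m-1)p_m$, we get $-\Delta\Psi(z)\leq F(z)$. If $\bar p(\cdot,t)-\psi$ has a strict local maximum at $x$ and $\bar p(x,t)>0$, we apply this to $\Psi(y,s)=\psi(y)+(s-t)^2/\delta$ and let $\delta\to0$. The proof for $p$ is the same.
\end{proof}

\subsection{Uniqueness of the viscosity solution}

\begin{corollary}\label{cor:unique}
Assume in addition the hypotheses of \cite[Theorem~1.1]{KPW}. If $u$ is a viscosity solution of \eqref{hs} with initial density $\rho^0$ in the sense of \cite[Definition~3.26]{KPW}, then $u_*=p$ and $u^*=\bar p$.
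\end{corollary}

\begin{proof}
We use the following consequence of the comparison principle, which is obtained in the proofs of \cite[Lemma~4.7 and Corollary~4.8]{KPW}. There are initial data $\rho^\pm_{0,k}\to\rho^0$ in $L^1$, with values in $[0,1]$ and supports in a fixed ball, such that
\[
p_k^-\leq u_*\leq u^*\leq p_k^+.
\]
Here $p^-_k$ is the upper and $p^+_k$ the lower half-relaxed limit of the pressure for the data $\rho^\pm_{0,k}$ and the source $f\pm1/k$.

By Lemma~\ref{le:bounds}, the functions $p_k^\pm$ are uniformly bounded and supported in a fixed ball for $\tau\leq t\leq T$. By (P1) and \eqref{limit-eq} they converge weakly to $p$ as $k\to\infty$. The constant $K$ in the proof of Theorem~\ref{th:harnack} can be chosen independently of $k$, and hence so can $\omega$. Let $\mathcal B_h$ be the space-time ball of radius $h/2$ around $(x,t+h)$. Averaging \eqref{hl} for $p_k^+$ over $\mathcal B_h$ and letting $k\to\infty$ gives
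\[
u^*(x,t)\leq\sup_{\mathcal B_h}\bar p+h+\omega(2h).
\]
Thus $u^*\leq\bar p$. Using $t-h$ in place of $t+h$, we get $u_*\geq p$. We conclude since $p^*=\bar p$ and $(\bar p)_*=p$ by Proposition~\ref{pr:limit}.
\end{proof}

\section{Size of the exceptional set}\label{sec:size}

The set $Z$ is a countable union of the relatively closed sets
\[
Z^\lambda:=\{\bar p-p\geq\lambda\},\qquad\lambda\in(0,1),
\]
so it is enough to estimate each of them on a short time interval. Fix $\lambda$ and $0<\tau<T$, and let $\e=\lambda/28$. Choose $R\geq1$ with $\bar p\leq\e$ for $|x|\geq R$ and $\tau<t<T$, and put
\[
D:=B_{2R},\qquad\zeta(x):=\e\Big(1-\frac{|x|^2}{4R^2}\Big),\qquad\gamma:=-\Delta\zeta>0.
\]
We can cover $(\tau,T)$ by finitely many open intervals $I\subset(\tau,T)$, each with a smooth function $G=G(x)$, such that
\begin{equation}\label{interval}
|I|\leq1,\qquad\omega(|I|)<\e,\qquad|F(x,t)-G(x)|\leq\gamma/3\quad\hbox{on }\cl D\times I.
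\end{equation}
We fix one of these intervals.

\subsection{A monotone energy}

\begin{lemma}\label{le:energy}
There are functions $q_t\in H^1_0(D)$, $t\in I$, and a bounded nondecreasing function $e$ on $I$ such that
\begin{align}
p(\cdot,t)-4\e\leq q_t&\leq p(\cdot,t)+\e\quad\hbox{a.e.\ in }D,\label{approx}\\
\int|\nabla(q_t-q_s)|^2&\leq e(t)-e(s)\quad\hbox{for }s<t.\label{increments}
\end{align}
\end{lemma}

\begin{proof}
Define the increasing family of open subsets of $B_R$
\[
U_t:=\bigcup_{s\in I,\ s\leq t}\{p(\cdot,s)>2\e\}.
\]
By \eqref{hl} and \eqref{interval},
\begin{equation}\label{inclusions}
\{\bar p(\cdot,s)\geq3\e\}\subset U_t\subset\{p(\cdot,t)>\e\}\qquad\hbox{for }s,t\in I,\ s<t.
\end{equation}
Let $q_t$ minimize $J(v):=\int\frac12|\nabla v|^2-Gv$ among nonnegative $v\in H^1_0(U_t)$, and extend it by zero. For each such $v$,
\begin{equation}\label{vi}
\int\nabla q_t\cdot\nabla(v-q_t)\geq\int G(v-q_t),\qquad\hbox{and so}\qquad J(v)-J(q_t)\geq\frac12\int|\nabla(v-q_t)|^2.
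\end{equation}
Taking $v=q_s$ gives \eqref{increments} with $e(t):=-2J(q_t)$. This function is bounded, since $J(0)=0$ and $J$ is bounded below on $H^1_0(D)$. It also follows from \eqref{vi} that $-\Delta q_t\geq G$ in $U_t$.

\medskip

To prove the first inequality in \eqref{approx}, let $s<t$ and let $q^\delta\geq0$ be a mollification of $q_t$. The set $A=\{\bar p(\cdot,s)\geq3\e\}$ is a compact subset of $U_t$, so $-\Delta q^\delta\geq G-\gamma/3$ on $A$ for small $\delta$. If the maximum of $\bar p(\cdot,s)-q^\delta-\zeta$ over $\cl D$ were larger than $3\e$, it would be attained at some $x\in A$. Lemma~\ref{le:elliptic} would then give
\[
F(x,s)\geq-\Delta(q^\delta+\zeta)(x)\geq G(x)+2\gamma/3,
\]
contrary to \eqref{interval}. Hence $\bar p(\cdot,s)\leq q^\delta+4\e$ in $D$. We let $\delta\to0$, and then $s\uparrow t$ using Proposition~\ref{pr:limit}.

\medskip

For the second inequality let $w=p(\cdot,t)+\zeta\geq0$. By \eqref{inclusions} and Lemma~\ref{le:elliptic}, $-\Delta w\geq G$ in $U_t$ in the viscosity sense. Up to a smooth function, $w$ is thus a bounded superharmonic function in $U_t$. In particular $w\in H^1_{loc}(U_t)$, and the inequality holds weakly. Exhaust $U_t$ by open sets $U^j\Subset U_t$, and let $q^j$ be the corresponding minimizers. Then $J(q^j)\to J(q_t)$, so $q^j\to q_t$ in $H^1$ by \eqref{vi}. Testing the variational inequality for $q^j$ with $\min(q^j,w)$, we obtain
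\[
\int\nabla q^j\cdot\nabla(q^j-w)_+\leq\int G(q^j-w)_+\leq\int\nabla w\cdot\nabla(q^j-w)_+.
\]
Therefore $q^j\leq w$, and so $q_t\leq w\leq p(\cdot,t)+\e$.
\end{proof}

\begin{lemma}\label{le:cap}
Let $[t-2h,t+2h]\subset I$. There is $v\in H^1_0(D)$ with
\[
\int|\nabla v|^2\leq16\lambda^{-2}\big(e(t+2h)-e(t-2h)\big),
\]
such that $v\geq1$ a.e.\ on $B_{\sqrt{\lambda h}}(x_0)$ whenever $(x_0,t_0)\in Z^\lambda$ and $|t_0-t|\leq h$.
\end{lemma}

\begin{proof}
Such a ball lies in $D$, since $|x_0|<R$. For $x$ in the ball, \eqref{hl} gives
\[
p(x,t+2h)\geq\bar p(x_0,t_0)-\tfrac\lambda4-\e,\qquad p(x,t-2h)\leq p(x_0,t_0)+\tfrac\lambda4+\e.
\]
By \eqref{approx}, $q_{t+2h}-q_{t-2h}\geq\frac\lambda2-7\e=\frac\lambda4$ a.e.\ on the ball. We take $v=4\lambda^{-1}(q_{t+2h}-q_{t-2h})$.
\end{proof}

\subsection{Separation of the jumps}

\begin{lemma}\label{le:flat}
For every $x_0\in\Rn$, $t_0\in I$ and $A>0$ there is $h>0$ such that
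\begin{equation}\label{flat}
|x-x_0|\geq A\sqrt{t-t_0}\qquad\hbox{for all }(x,t)\in Z^\lambda\hbox{ with }t_0<t\leq t_0+h.
\end{equation}
\end{lemma}

\begin{proof}
Let $u=\bar p(\cdot,t_0)$. A test function touching $u$ from above at a zero of $u$ has a local minimum there. Together with Lemma~\ref{le:elliptic}, this shows that $u+\frac L{2n}|x-x_0|^2$ is subharmonic in $\Rn$. The mean value inequality and the upper semi-continuity of $u$ then imply
\[
\frac1{|B_{2r}|}\int_{B_{2r}(x_0)}|u-u(x_0)|\to0\qquad\hbox{as }r\to0.
\]
Fix $\theta\in(0,1)$ and let $r=A\sqrt{t-t_0}$. If $t$ is close to $t_0$, then every ball $B_{\theta r}(x)$ with $|x-x_0|\leq r$ contains a point $y$ with $u(y)\geq u(x_0)-\theta$. By \eqref{hl},
\[
p(x,t)\geq u(x_0)-\theta-\tfrac14\theta^2A^2-\omega(t-t_0).
\]
Since $\bar p$ is USC, we also have $\bar p(x,t)\leq u(x_0)+\theta$. Taking first $\theta$ and then $t-t_0$ small, we get $(\bar p-p)(x,t)<\lambda$.
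\end{proof}

\subsection{Hausdorff measure estimates}

\begin{theorem}\label{th:size}
Part (b) of Theorem~\ref{main} holds.
\end{theorem}

\begin{proof}
It is enough to consider $Z^\lambda$ and $t\in I$. We extend $e$ to a bounded nondecreasing function on $\R$. For $\alpha\in(0,1]$, the density theorem \cite[Theorem~6.9]{Ma} for the finite measure $de$ gives
\begin{equation}\label{density}
\sup_{h>0}h^{-\alpha}\big(e(t+2h)-e(t-2h)\big)<\infty\qquad\hbox{for }\Hd^\alpha\hbox{-a.e.\ }t.
\end{equation}
Suppose that $Z^\lambda_t\neq\emptyset$. If $n=1$, then Lemma~\ref{le:cap} and the embedding $H^1_0(D)\subset L^\infty$ show that $e$ jumps at $t$, which happens only countably often. If $n=2$, the capacity of a small disk gives $e(t+2h)-e(t-2h)\geq c/|\log h|$ for small $h$. By \eqref{density} such times form an $\Hd^\alpha$-null set for every $\alpha>0$.

\medskip

Now let $n\geq3$ and assume \eqref{exponents}. We regard $\Hd^\alpha$ as an outer measure, and $C$ will denote constants depending only on $n$ and $\alpha$. Suppose that $E:=\{t\in I:\Hd^d(Z^\lambda_t)>0\}$ has $\Hd^\alpha(E)>0$.

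\medskip

1. By Frostman's lemma \cite[Theorem~8.8]{Ma}, for each $t\in E$ the compact set $Z^\lambda_t$ carries a probability measure $\nu_t$ with $\sup_{x,r}r^{-d}\nu_t(B_r(x))<\infty$. For $d=0$ we take a Dirac mass. By \eqref{density} and countable subadditivity we may shrink $E$, keeping $\Hd^\alpha(E)>0$, so that $E\Subset I$ and for one constant $\Lambda$
\begin{equation}\label{Lambda}
\nu_t(B_r(x))\leq\Lambda r^d,\qquad e(t+2h)-e(t-2h)\leq\Lambda h^\alpha\qquad\hbox{for all }t\in E,\ x\in\Rn,\ r,h>0.
\end{equation}
Let $N\geq2$ be any integer. Choose $\sigma>0$ with $N(2\sigma)^\alpha<1$, and let $A=N^{1/(2\alpha)}\sigma^{-1/2}$. Denote by $Y_{t_0}(h)$ the set of $x_0\in Z^\lambda_{t_0}$ for which \eqref{flat} holds. It is closed, and by Lemma~\ref{le:flat} it increases to $Z^\lambda_{t_0}$ as $h\downarrow0$. Hence there are $h_0>0$ and $E'\subset E$ with $\Hd^\alpha(E')>0$ such that
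\[
\nu_t(Y_t(h_0))\geq\tfrac12\qquad\hbox{for all }t\in E'.
\]

2. There are arbitrarily small $h$ for which some closed interval of length $h$ contains $N$ points of $E'$ at mutual distances at least $\sigma h$. Otherwise, the part of $E'$ in any short interval of length $h$ could be covered by $N$ intervals of length $2\sigma h$. By iteration it could be covered by $N^k$ intervals of length $(2\sigma)^kh$, and so $\Hd^\alpha(E')=0$.

Take such points $t_1<\dots<t_N$, with $h\leq h_0$ so small that $[t_1-2h,t_1+2h]\subset I$. Let $Y_i=Y_{t_i}(h_0)$, and let $\nu_i$ be the restriction of $\nu_{t_i}$ to $Y_i$. By \eqref{flat},
\begin{equation}\label{separated}
\dist(Y_i,Y_j)\geq A\sqrt{\sigma h}=N^{1/(2\alpha)}\sqrt h\qquad\hbox{for }i\neq j.
\end{equation}

3. Let $r=\sqrt{\lambda h}$ and $\mu=|B_r|^{-1}\chi_{B_r}*\sum_i\nu_i$. Since $d+2-n=-2\alpha$, summing \eqref{Lambda} over dyadic annuli gives
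\[
\int\max(|x-y|,\varrho)^{2-n}\,d\nu_j(y)\leq C\Lambda\varrho^{-2\alpha}\qquad\hbox{for all }x\in\Rn,\ \varrho>0.
\]
We use this with $\varrho=r$ for $i=j$, and with the distance in \eqref{separated} for $i\neq j$. Then
\begin{align*}
\mathcal I:=\iint\frac{\mu(x)\mu(y)}{|x-y|^{n-2}}\,dx\,dy&\leq C\sum_{i,j}\iint\max(|x-y|,r)^{2-n}\,d\nu_i(x)\,d\nu_j(y)\\
&\leq C\Lambda\big(Nr^{-2\alpha}+N^2\cdot N^{-1}h^{-\alpha}\big)\leq C\Lambda N(\lambda h)^{-\alpha}.
\end{align*}
The function $v$ of Lemma~\ref{le:cap}, with $t=t_1$, is at least $1$ a.e.\ on $\{\mu>0\}$. Pairing $\nabla v$ with the gradient of the Newtonian potential of $\mu$, we find
\[
\frac{N^2}4\leq\Big(\int v\mu\Big)^2\leq C\,\mathcal I\int|\nabla v|^2\leq C\Lambda^2\lambda^{-2-\alpha}N.
\]
As $N$ is arbitrary, this is a contradiction.

\medskip

Finally, for $n=3,4$ we may take $\alpha=(n-2)/2$ and $d=0$. Thus $Z_t=\emptyset$ for almost every $t$ whenever $n\leq4$, and \eqref{uniform} follows from Proposition~\ref{pr:limit}.
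\end{proof}

\section{Examples of discontinuous pressures}\label{sec:example}

In this section $n\geq3$, $\vecb=0$ and $f=1$.

\subsection{Prescribing the congested zone}
We say that $\Theta\in C^2(\Rn)$ is \emph{admissible} if $\Theta>0$, $\Theta(x)\to\infty$ as $|x|\to\infty$, and the critical set $\Sigma:=\{\nabla\Theta=0\}$ satisfies
\[
\Sigma\hbox{ is compact},\qquad\Hd^{n-2}(\Sigma)=0,\qquad D^2\Theta=0\hbox{ on }\Sigma.
\]
Let $\Omega_\theta:=\{\Theta<\theta\}$. We denote by $u_\theta\in H^1_0(\Omega_\theta)$ the solution of $-\Delta u_\theta=1$ in $\Omega_\theta$, extended by zero.

\begin{proposition}\label{pr:inverse}
Let $\Theta$ be admissible and $\theta_1>0$. There are $\kappa>0$ and $\rho^0\in C_c(\Rn)$ with $0\leq\rho^0<1$ such that, for every $\theta\in(0,\theta_1)$,
\[
p(\cdot,\kappa\theta)=\bar p(\cdot,\kappa\theta)=u_\theta\quad\hbox{a.e.\ in }\Rn.
\]
\end{proposition}

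\begin{proof}
1. We first show that $u_\theta$ depends continuously on $\theta$; capacity is used for a similar purpose in \cite{CKM}. Cover $\Sigma$ by finitely many small balls with $\sum r_i^{n-2}$ small, and take the maximum of the associated cutoff functions. This gives Lipschitz functions $0\leq\chi_j\leq1$, equal to $1$ near $\Sigma$ and supported within distance $1/j$ of $\Sigma$, with $\chi_j\to0$ in $H^1$.

For bounded $\theta$, the functions $u_\theta$ are bounded in $L^\infty\cap H^1$. Near a point outside of $\Sigma$ we can use $\Theta$ as a coordinate, which flattens all the sets $\Omega_\theta$ at once. By the boundary estimates in \cite[Section~8.11]{GT}, $u_\theta$ is then bounded in $C^{1,1/2}$ on the part of $\cl{\Omega_\theta}$ near that point, uniformly in $\theta$.

Consequently, a limit $u$ of $u_{\theta'}$ along a sequence $\theta'\to\theta$ is continuous off $\Sigma$, vanishes on $\{\Theta\geq\theta\}\setminus\Sigma$, and solves $-\Delta u=1$ in $\Omega_\theta$. The functions $(1-\chi_j)u$ belong to $H^1_0(\Omega_\theta)$ and converge to $u$ in $H^1$. Hence $u=u_\theta$. It follows that $\theta\mapsto u_\theta$ is continuous in $L^2$, and that the slope
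\[
\eta(x):=|\nabla u_{\Theta(x)}(x)|,
\]
taken from inside $\Omega_{\Theta(x)}$, is continuous on $\Rn\setminus\Sigma$.

\medskip

2. Let $g:=\eta|\nabla\Theta|$ off $\Sigma$ and $g:=0$ on $\Sigma$. We claim that $g$ is continuous. Given $\e>0$, we have $|D^2\Theta|\leq\e$ in a neighborhood of $\Sigma$. If $x\notin\Sigma$ is close enough to $\Sigma$, then $\varrho:=|\nabla\Theta(x)|/\e\leq1$, and the ball of radius $\varrho$ centered at $z=x+\nabla\Theta(x)/\e$ lies in this neighborhood. For $y$ in the ball,
\[
\Theta(y)-\Theta(x)\geq\nabla\Theta(x)\cdot(y-x)-\tfrac\e2|y-x|^2\geq0.
\]
So it is an exterior ball of $\Omega_{\Theta(x)}$ at $x$. We compare $u_{\Theta(x)}$ on $\{\varrho<|y-z|<2\varrho\}$ with the barrier
\[
C\Big(1-\frac{\varrho^{n-2}}{|y-z|^{n-2}}\Big)-\frac{|y-z|^2-\varrho^2}{2n},
\]
where $C$ is independent of $\e$ and $x$. This gives $\eta(x)\leq Cn/\varrho$, that is, $g(x)\leq Cn\e$. The claim follows.

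\medskip

3. For $\varphi\in C^\infty_c(\Rn)$ we have
\begin{equation}\label{green}
\int u_\theta\Delta\varphi=-\int_{\Omega_\theta}\varphi+\int_{\{\Theta=\theta\}\setminus\Sigma}\eta\varphi\,d\Hd^{n-1}.
\end{equation}
To see this, apply Green's formula to $\int\nabla u_\theta\cdot\nabla((1-\chi_j)\varphi)$ and let $j\to\infty$. With $\varphi=1$ on $\cl{\Omega_\theta}$, Fatou's lemma shows that $\eta$ is integrable on the level set, and dominated convergence then applies to every $\varphi$.

Take $\psi\in C_c(\Rn)$ with $0\leq\psi\leq1$ and $\psi=1$ on $\Omega_{\theta_1}$, and take $\kappa>0$ with $\kappa g\leq1$ on the support of $\psi$. Define
\[
\rho^0:=\psi e^{-\kappa\Theta}(1-\kappa g),\qquad\tilde\rho(\cdot,t):=\chi_{\{\kappa\Theta<t\}}+e^t\rho^0\chi_{\{\kappa\Theta\geq t\}},\qquad\tilde p(\cdot,t):=u_{t/\kappa}.
\]
Then $\rho^0\in C_c(\Rn)$, $0\leq\rho^0<1$, $0\leq\tilde\rho\leq1$ and $\tilde p(1-\tilde\rho)=0$. For $t\leq\kappa\theta_1$, \eqref{green} and the coarea formula give
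\[
\int_0^te^{-s}\int\tilde p\,\Delta\varphi\,dx\,ds=\int_{\{\kappa\Theta<t\}}\big(e^{-t}-e^{-\kappa\Theta}+\kappa ge^{-\kappa\Theta}\big)\varphi=\int\big(e^{-t}\tilde\rho(\cdot,t)-\rho^0\big)\varphi.
\]
This means that $\tilde\rho_t-\Delta\tilde p=\tilde\rho$ with initial data $\rho^0$. By Lemma~\ref{le:weak}, $p(\cdot,t)=u_{t/\kappa}$ a.e., for almost every $t<\kappa\theta_1$. To conclude, we approach a given time from both sides by such times, and use Step 1 and Proposition~\ref{pr:limit}.
\end{proof}

\subsection{A hierarchy of holes}
Fix $\alpha$ and $d$ as in \eqref{exponents}, and a large integer $k_0$. Let $r_{k_0}=1$, and for $k>k_0$ set
\[
r_k:=2^{-k}r_{k-1},\qquad H_k:=2^{-k}r_k^2,\qquad
(N_k,S_k):=\begin{cases}\big(\lfloor8\cdot4^{\alpha k}\rfloor,\lfloor2^{dk}/k^2\rfloor\big)&\hbox{if }d>0,\\
\big(\lfloor4^{\alpha k}/k^2\rfloor,1\big)&\hbox{if }d=0.\end{cases}
\]
For large $k_0$ we have $N_k\geq2$ and $S_k\geq1$. Moreover
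\begin{equation}\label{parameters}
N_k\leq8\cdot4^k=\frac{H_k}{H_{k+1}},\qquad P_k:=N_kS_k\leq\frac8{k^2}\Big(\frac{r_{k-1}}{r_k}\Big)^{n-2}.
\end{equation}

We now define closed balls of radius $r_k$, called the balls of generation $k$. The only ball of generation $k_0$ is $\cl B_1$. Each ball $\cl B_{r_{k-1}}(z)$ of generation $k-1$ has $P_k$ children. Their centers are distinct points of the lattice $z+\ell_k\mathbb Z^n$ in $B_{r_{k-1}/4}(z)$, where $\ell_k:=c_nr_{k-1}P_k^{-1/n}$ and $c_n>0$ is small. By \eqref{parameters}, $\ell_k/r_k\to\infty$, so $\ell_k\geq4r_k$ if $k_0$ is large. The children are therefore at distance at least $2r_k$ from each other, and they lie in $B_{r_{k-1}/2}(z)$. We give them labels $j\in\{0,\dots,N_k-1\}$, using each label $S_k$ times.

Let $\C\subset B_{1/2}$ be the compact set of points that lie in a ball of each generation. By \eqref{parameters}, $r_k^{n-2}\prod_{i\leq k}P_i\to0$, and so $\Hd^{n-2}(\C)=0$. Here and below the generations in sums and products start from $k_0+1$. For $x\in\C$, let $B^k(x)$ be the ball of generation $k$ that contains $x$, and let $j_k(x)$ be its label. The other children of $B^{k-1}(x)$ are called the \emph{siblings} of $B^k(x)$.

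\begin{lemma}\label{le:theta}
There is an admissible $\Theta$ such that for every $x\in\C$
\begin{equation}\label{values}
\Theta(x)=1+\sum_kH_k\Big(1+\frac{j_k(x)}{N_k}\Big),
\end{equation}
and every $y\in\cl B_1\setminus\{x\}$ with $\Theta(y)\geq\Theta(x)$ lies in a sibling of some $B^k(x)$.
\end{lemma}

\begin{proof}
Let $\Theta_0\geq1$ be smooth, equal to $1$ on $\cl B_1$ and to $|x|^2$ outside of $B_2$. Let $\beta\in C^\infty_c(B_1)$ with $0\leq\beta\leq1$ and $\beta=1$ on $B_{1/2}$. Define
\[
\Theta_1(x):=\Theta_0(x)+\sum_k\sum_{(z,j)}H_k\Big(1+\frac j{N_k}\Big)\beta\Big(\frac{x-z}{r_k}\Big),
\]
where $(z,j)$ runs over the centers and labels of generation $k$. The $k$-th inner sum has $C^2$ norm at most $C2^{-k}$, and it is locally constant near $\C$. Hence $\Theta_1\in C^2(\Rn)$, and $\nabla\Theta_1$, $D^2\Theta_1$ vanish on $\C$. Also $\Theta_1$ is smooth off $\C$ and satisfies \eqref{values}. If $y\in B^{k-1}(x)$ lies in no child of $B^{k-1}(x)$, then
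\begin{equation}\label{gap}
\Theta_1(y)\leq\Theta_1(x)-H_k.
\end{equation}

It remains to make the critical set small. Choose a continuous function $\delta>0$ on $\Rn\setminus\C$ such that $\delta\leq\min(\frac14,\dist(\cdot,\C)^3)$, and $2\delta<H_k$ on the balls of generation $k-1$ for each $k$. Morse functions are dense in the strong Whitney topology \cite[Chapter~6, Theorem~1.2]{Hi}. So there is a smooth function $\Theta_2$ on $\Rn\setminus\C$ with only nondegenerate critical points and with $|D^i(\Theta_2-\Theta_1)|\leq\delta$ for $i=0,1,2$. Its critical points lie in $B_2$ and can accumulate only on $\C$.

Let $\Psi(y)=\vartheta(|y|)y$, where $\vartheta$ is smooth and nondecreasing, $\vartheta(s)=s^2$ near $0$, and $\vartheta(s)=1$ for $s\geq\frac12$. Around the critical points $c$ of $\Theta_2$ take disjoint balls $B_\varrho(c)$ with $\varrho=\varrho(c)\leq\frac12\dist(c,\C)$, and define
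\[
\Theta(y):=\Theta_2\Big(c+\varrho\Psi\Big(\frac{y-c}\varrho\Big)\Big)\quad\hbox{in }B_\varrho(c).
\]
Set $\Theta:=\Theta_2$ in the rest of $\Rn\setminus\C$, and $\Theta:=\Theta_1$ on $\C$. The only critical point of $\Theta$ in $B_\varrho(c)$ is $c$, and $D^2\Theta(c)=0$. In this ball $|\nabla\Theta_2|\leq\varrho\sup|D^2\Theta_2|$, so the chain rule gives $|D^2\Theta|\leq C\sup_{B_\varrho(c)}|D^2\Theta_2|$. Taking each $\varrho$ small, we also have $|\Theta-\Theta_2|+|\nabla(\Theta-\Theta_2)|\leq\delta$.

Thus $\Theta-\Theta_1$ and its gradient are $O(\dist(\cdot,\C)^3)$, and its Hessian tends to zero at $\C$. It follows that $\Theta\in C^2(\Rn)$, with $\nabla\Theta=0$ and $D^2\Theta=0$ on $\C$. The critical set of $\Theta$ is the union of $\C$ and a bounded countable set, so $\Theta$ is admissible. The last assertion follows from \eqref{gap} and $|\Theta-\Theta_1|\leq2\delta$, by taking the largest $k$ with $y\in B^{k-1}(x)$.
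\end{proof}

The next lemma says that the holes near a point of $\C$ are too thin to bring the pressure down to zero.

\begin{lemma}\label{le:thin}
If $k_0$ is large, then for every $x\in\C$
\[
\liminf_{r\to0}\frac1{|B_r|}\int_{B_r(x)}u_{\Theta(x)}\geq\frac1{8n}.
\]
\end{lemma}

\begin{proof}
Let $\theta=\Theta(x)$ and
\[
W(y):=\sum_k\sum_{z'}\min\Big(1,\frac{r_k^{n-2}}{|y-z'|^{n-2}}\Big),
\]
where $z'$ runs over the centers of the siblings of $B^k(x)$. If $z$ is the center of $B^k(x)$, then $|x-z'|\geq\frac12|z-z'|$. Summing over the lattice and using \eqref{parameters}, we get
\[
W(x)\leq C\sum_kr_k^{n-2}\ell_k^{-n}r_{k-1}^2\leq C\sum_kP_k\Big(\frac{r_k}{r_{k-1}}\Big)^{n-2}\leq C\sum_{k>k_0}\frac1{k^2}\leq\frac12.
\]
The function $W$ is superharmonic, and $W\geq1$ on all the siblings. For $\e>0$ let
\[
v(y):=\frac1{2n}\big(1-|y|^2-W(y)-\e|y-x|^{2-n}\big).
\]
This function is USC. It is negative on $\partial B_1$ and, by Lemma~\ref{le:theta}, on $\cl B_1\setminus\Omega_\theta$. Since $u_\theta\geq0$ and $v-u_\theta$ is subharmonic in $\Omega_\theta\cap B_1$, the maximum principle gives $v\leq u_\theta$ in $B_1$. We let $\e\to0$ and average over $B_r(x)$. The average of $W$ is at most $W(x)\leq\frac12$, and $|x|\leq\frac12$, so the lemma follows.
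\end{proof}

\begin{theorem}\label{th:example}
Part (c) of Theorem~\ref{main} holds.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{pr:inverse} to the function of Lemma~\ref{le:theta}, with $\theta_1>\max_{\C}\Theta$. Let $E$ be the set of times
\[
t=\kappa\theta,\qquad\theta=1+\sum_kH_k\Big(1+\frac{j_k}{N_k}\Big),
\]
where $j_k\in\{0,\dots,N_k-1\}$ and $j_k<N_k-1$ for infinitely many $k$. The last condition excludes only countably many sequences.

Fix such a sequence, and let $x$ be any point of $\C$ with $j_k(x)=j_k$ for all $k$. If $j_k<N_k-1$, then increasing this one label produces a point $x'\in\C\cap B^{k-1}(x)$ with $\Theta(x')>\theta$. So the open set $\{\Theta>\theta\}$, on which $u_\theta=0$, accumulates at $x$. By Lemma~\ref{le:thin} and semi-continuity,
\[
p(x,t)=0,\qquad\bar p(x,t)\geq\frac1{8n}.
\]
Thus $x\in Z_t$. For the same reason $u_\theta$ does not agree a.e.\ with a continuous function. The continuous functions $p_m(\cdot,t)$ converge to $u_\theta$ a.e.\ by Proposition~\ref{pr:inverse}, so no subsequence converges uniformly.

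\medskip

It remains to estimate the dimensions, for which we use the mass distribution principle. The points $x$ above carry a probability measure that gives mass at most $\prod_{i\leq k}S_i^{-1}$ to each ball of generation $k$. A set of diameter less than $r_k$ meets at most one of these balls, and
\[
\log_2\prod_{i\leq k}S_i=\tfrac d2k^2+o(k^2),\qquad\log_2\frac1{r_{k+1}}=\tfrac12k^2+o(k^2).
\]
Hence $\dim Z_t\geq d$.

Similarly, since $H_{i+1}\leq H_i/N_i$, fixing the labels up to generation $k$ confines $\theta$ to an interval of length $H_{k+1}$, and these intervals have disjoint interiors. The uniform measure on label sequences gives mass $\prod_{i\leq k}N_i^{-1}$ to each choice of these labels, and
\[
\log_2\prod_{i\leq k}N_i=\alpha k^2+o(k^2),\qquad\log_2\frac1{H_{k+2}}=k^2+o(k^2).
\]
Hence $\dim E\geq\alpha$.

Finally let $n\geq5$ and $\alpha=1$. Then $d>0$ and $H_k/N_k=H_{k+1}$. The sums $\sum_kj_kH_{k+1}$ are exactly the expansions of the numbers in $[0,H_{k_0+1})$ in the mixed base $(N_k)$. Therefore $E$ is an interval.
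\end{proof}

\appendix

\section{Uniform bounds}

\subsection{A barrier}

\begin{proof}[Proof of Lemma~\ref{le:bounds}(i)]
The function $Ae^{Lt}$ is a supersolution of \eqref{pme}. To control the support, assume that $A\geq1$ and let $\Pi=\beta(t)(R(t)^2-|x|^2)_+$, where
\[
\beta(t)=L+\frac1{(m-1)t+A^{1-m}},\qquad R'=2(\beta+L)R,\qquad R(0)^2=R_0^2+2.
\]
Then $\beta'=-(m-1)(\beta-L)^2\geq(m-1)\beta(L-2n\beta)$, and $2\beta RR'\geq|\nabla\Pi|^2+|\vecb||\nabla\Pi|$ in $\{\Pi>0\}$. So $\Pi$ is a supersolution of \eqref{pressure} in its positive set. The corresponding density is a weak supersolution of \eqref{pme}, since its $m$-th power is $C^1$. At $t=0$ we have $\Pi\geq2A^{m-1}\geq p_m$ on $B_{R_0}$, and hence $p_m\leq\Pi$. Finally
\[
\int_0^T\beta\,dt=LT+\frac{\log(1+(m-1)TA^{m-1})}{m-1}\leq LT+T+\log A,
\]
so $R(T)$ is bounded independently of $m$.
\end{proof}

\subsection{Bounds in terms of the mass}
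We use the local maximum principle for uniformly parabolic equations \cite[Chapter~VII]{Li} in the following form. Let $w\geq0$ be $C^{2,1}$ on the closure of $Q_1=B_1\times(-1,0]$, and suppose that $w_s\leq a\Delta w+2|\nabla w|+g$, with $\frac12\leq a(y,s)\leq2\Lambda$ and a constant $g\geq0$. Then $w(0,0)\leq C(n,\Lambda)(\|w\|_{L^{n+1}(Q_1)}+g)$.

\begin{lemma}\label{le:local}
Let $\rho$ be a solution of \eqref{pme} satisfying (P3), and let $u=\rho^m$. Let $t_0\leq T$, $H=u(x_0,t_0)>0$, $r>0$, $\Lambda\geq1$ and $\delta=r^2H^{\frac1m-1}/m$. Suppose that $\delta<t_0$, $L\delta\leq1$, and that for $t_0-\delta\leq t\leq t_0$
\[
u(\cdot,t)\leq\Lambda H,\qquad\int_{B_r(X(t))}\rho(\cdot,t)\leq\mu,
\]
where $X'=\vecb(X,t)$ and $X(t_0)=x_0$. Then
\begin{equation}\label{local}
1\leq C(n,\Lambda)\Big[\big(\mu r^{-n}H^{-\frac1m}\big)^{\frac1{n+1}}+Lr^2H^{\frac1m-1}\Big].
\end{equation}
\end{lemma}

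\begin{proof}
By (P3) we may compute as if $\rho$ were smooth and positive; the factors $2$ above leave room for the approximation. With $t=t_0+\delta s$, the function $v(y,s)=u(X(t)+ry,t)/H$ solves
\[
v_s=v^{1-\frac1m}\Delta v-\frac\delta r\big(\vecb(X+ry,t)-\vecb(X,t)\big)\cdot\nabla v+r^2H^{\frac1m-1}Fv\quad\hbox{ in }Q_1.
\]
The drift is bounded by $L\delta\leq1$. By convexity, $w=(v-\frac12)_+^3$ satisfies the inequality above with $a=\max(v,\frac12)^{1-\frac1m}$ and $g=C(\Lambda)Lr^2H^{\frac1m-1}$. On $\{w>0\}$ we have $\rho\geq\frac12H^{\frac1m}$, so this set has measure at most $2\mu r^{-n}H^{-\frac1m}$. Since $w(0,0)=\frac18$, \eqref{local} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:bounds}(ii)]
Let $u=\rho_m^m$. As $p_m\leq2\max(u,\sqrt u)$, it is enough to bound $u$. By monotone approximation we may assume that the initial data are bounded and compactly supported. By (P1) the mass is at most a constant $\mu$ for $t\leq T$. Fix $r$ so large that $C(n,4)(\mu r^{-n})^{\frac1{n+1}}\leq\frac12$.

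Let $S$ be the maximum of $(t-\frac\tau2)^2u$ on $\Rn\times[\frac\tau2,T]$, attained at $(x_0,t_0)$. Put $H=u(x_0,t_0)$ and $\ell=t_0-\frac\tau2$, so that $S=\ell^2H$. Then $u\leq4H$ for $t_0-\frac\ell2\leq t\leq t_0$. If $S$ is large in terms of $r$, $L$ and $T$, then $H\geq S/T^2\geq1$ and
\[
\delta\leq r^2H^{-1/2}=r^2\ell S^{-1/2}\leq\min(\ell/2,1/L).
\]
In that case \eqref{local} gives $\frac12\leq C(n,4)Lr^2H^{-1/2}$. This bounds $H$, and hence $S$. Finally $u\leq4S/\tau^2$ for $\tau\leq t\leq T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:bounds}(iii)]
Again it is enough to consider $u=\rho^m_m$ and $\eta\leq1$. By (ii), $u\leq M$ for $\frac\tau2\leq t\leq T$, with some $M\geq1$. Suppose that $H=u(x_0,t_0)\geq\eta$ with $\tau\leq t_0\leq T$. Then $H^{-\frac1m}$ and $H^{\frac1m-1}$ are at most $1/\eta$. We apply Lemma~\ref{le:local} with $\Lambda=M/\eta$ and with $r$ so small that $r^2/\eta\leq\min(\tau/2,1/L)$ and $C(n,\Lambda)Lr^2/\eta\leq\frac12$. It shows that $B_r(X(t))$ carries mass at least $c$ at some time $t\leq t_0$, where $r$ and $c>0$ do not depend on $m$ or $(x_0,t_0)$.

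On the other hand, we can approximate $\rho^0$ in $L^1$ by a bounded, compactly supported function. By \eqref{initial}, (P1) and part (i), there are $R'$ and $m_0$ such that $\int_{|x|>R'}\rho_m(\cdot,t)<c$ for $t\leq T$ and $m\geq m_0$. Hence $|X(t)|\leq R'+r$. Since $|\vecb|\leq L(1+|x|)$, this bounds $|x_0|$.
\end{proof}

\end{document}
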